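\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

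\title[Hodge-Riemann balanced manifolds and K\"ahler groups]{On the fundamental groups of Hodge-Riemann balanced manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{balanced, Hodge-Riemann, non-abelian Hodge correspondence, K\"ahler group, Fujiki class}
\subjclass[2020]{Primary: 53C55, 32J27; Secondary: 14F35, 53C43}

\begin{document}

\begin{abstract}
We show that the non-abelian Hodge correspondence of Chen and Wentworth, on a compact complex manifold with a balanced metric of Hodge-Riemann type, is always pulled back from a compact K\"ahler manifold.
More precisely, every linear representation of the fundamental group, over any field, factors through the maximal K\"ahler quotient of a finite \'etale cover.
As a consequence, a linear group is the fundamental group of a compact Hodge-Riemann balanced manifold if and only if it is a K\"ahler group.
Moreover, such a manifold is bimeromorphic to a K\"ahler manifold if it carries a generically large local system, or if it is aspherical with linear fundamental group, and it is K\"ahler if it carries a large local system.
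\end{abstract}

\maketitle

\section{Introduction}

The correspondence of Corlette and Simpson \cite{corlette,simpson} between flat bundles and Higgs bundles is the source of many of the known restrictions on fundamental groups of compact K\"ahler manifolds.
Chen and Wentworth \cite{cw} discovered that it holds under an assumption that does not involve any closed $(1,1)$-form.

Let $X$ be a compact complex manifold of dimension $n\ge2$.
A Hermitian metric $F$ on $X$ is \emph{balanced of Hodge-Riemann type} if
$$
\frac{F^{n-1}}{(n-1)!}=\omega\wedge\Omega,\qquad d\Omega=0,\qquad d(\omega\wedge\Omega)=0,
$$
where $\omega$ is a positive $(1,1)$-form and $\Omega$ is a real $(n-2,n-2)$-form satisfying the Hodge-Riemann relations in degree $2$ at every point.
We then call $X$ a \emph{Hodge-Riemann balanced manifold}.
By \cite[Thm.~5.1]{cw}, semisimple flat bundles on $X$ correspond to $F$-polystable Higgs bundles $E$ with $\mathrm{ch}_1(E)\cdot[F^{n-1}]=\mathrm{ch}_2(E)\cdot[\Omega]=0$.

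Chen and Wentworth suggested that this might give new information on non-K\"ahler manifolds.
Fino and Mainenti \cite{fm} then found that the condition is very restrictive on compact quotients of Lie groups.
They proved that it forces K\"ahlerianity on complex parallelizable manifolds, on certain solvmanifolds with an invariant complex structure, and on nilmanifolds when the metric is invariant too.
Non-invariant metrics on nilmanifolds were left open.
All these manifolds have a large fundamental group, and this leads to a question that makes no reference to symmetry.

\smallskip
\noindent\textbf{Question 1.}
Does the correspondence of \cite{cw} produce any flat bundles, Higgs bundles or linear groups that do not already come from compact K\"ahler manifolds?
\smallskip

We prove that it does not.
Every compact complex manifold has a maximal meromorphic fibration $X\dashrightarrow Y$ onto a compact K\"ahler manifold, which we call its \emph{K\"ahler reduction} (Definition \ref{defred}).
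It is bimeromorphic exactly when $X$ is in Fujiki's class $\cC$.
Our main result is the following.

\begin{theoremintro}\label{thmA}
Let $X$ be a compact Hodge-Riemann balanced manifold, and let $K\subset\pi_1(X)$ be the image of the fundamental group of a general fibre of its K\"ahler reduction.
Then $\rho(K)$ is finite for every field $\Bbbk$ and every representation $\rho\colon\pi_1(X)\to\GL_r(\Bbbk)$.
\end{theoremintro}

No semisimplicity is assumed.
Theorem \ref{thmA} answers Question 1 in the following form.

\begin{theoremintro}\label{thmB}
Let $X$ be a compact Hodge-Riemann balanced manifold and let $r\ge1$.
\begin{enumerate}[label=(\roman*)]
\item There is a finite \'etale cover $X'\to X$, with K\"ahler reduction $X'\leftarrow\hat X'\to Y'$, such that every complex flat bundle of rank $r$ on $X$ becomes, on $\hat X'$, the pull-back of a flat bundle on $Y'$.
In the semisimple case, the associated Higgs bundles on $X$ and on $Y'$ have isomorphic pull-backs to $\hat X'$.
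\item There are a compact K\"ahler manifold $M$ and a surjection $\pi_1(X)\to\pi_1(M)$ through which all representations in $\GL_r(\C)$ factor.
\item If $\pi_1(X)$ is linear over some field, then it is the fundamental group of a compact K\"ahler manifold.
\item If $\pi_1(X)$ is linear over $\C$, then the universal cover of $X$ is holomorphically convex.
\end{enumerate}
\end{theoremintro}

We also obtain criteria for the manifold itself to be K\"ahler.
A representation $\rho$ of $\pi_1(X)$ is \emph{large} if it has infinite image on the fundamental group of the normalization of every irreducible subvariety of positive dimension.
It is \emph{generically large} if this holds for the subvarieties through a very general point.

\begin{theoremintro}\label{thmC}
A compact Hodge-Riemann balanced manifold $X$ is in class $\cC$ in the following cases:
\begin{enumerate}[label=(\roman*)]
\item $\pi_1(X)$ has a generically large linear representation;
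\item for some linear representation $\rho$, the fundamental class of $X$ has non-zero image in $H_{2n}(\rho(\pi_1(X)),\Q)$; for instance, $X$ is aspherical and $\pi_1(X)$ is linear.
\end{enumerate}
It is K\"ahler in the following cases:
\begin{enumerate}[label=(\roman*),resume]
\item $\pi_1(X)$ has a large linear representation;
\item $X$ is aspherical and $\pi_1(X)$ is virtually polycyclic; for instance, $X$ is a solvmanifold with an arbitrary complex structure.
\end{enumerate}
\end{theoremintro}

The Hodge-Riemann condition cannot be replaced by the existence of a balanced metric, as the Iwasawa manifold shows.
Nor can it be replaced by the $(n-2)$-K\"ahler condition that it implies \cite{fm}, because of the nilmanifolds of \cite{AB}.
We do not decide whether every compact Hodge-Riemann balanced manifold is in class $\cC$: our theorems give no information when all linear representations of $\pi_1(X)$ have finite image.
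Item (iii) of Theorem \ref{thmC} uses the recent preprint \cite{HLX}, and no other result depends on it.

The closest earlier results are the factorization theorems for projective and K\"ahler manifolds of Katzarkov \cite{katzarkov}, Zuo \cite{zuo}, Eyssidieux \cite{eyssidieux} and Campana, Claudon and Eyssidieux \cite{CCE}; see also \cite{EKPR}, and \cite{BD} for the correspondence in class $\cC$.
From these works we take the strategy of combining harmonic maps to buildings, spectral covers and variations of Hodge structure.
Their proofs use Hodge theory on subvarieties and on ramified covers, and compactness of cycle spaces.
None of this is available here: the Hodge-Riemann condition is not known to pass to subvarieties, blow-ups or ramified covers.
There are two new ingredients.
The first is a Hodge decomposition in degree one on every finite ramified cover of $X$, obtained by working with the degenerate pull-back of $\Omega$.
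The second is an argument in which harmonic theory is used only on $X$ and its finite covers, while the fibres are controlled by the maximality of the K\"ahler reduction.

The paper is organized as follows.
In Section \ref{secHR} we develop the Hodge theory of harmonic bundles that we need, and deform representations to variations of Hodge structure.
Section \ref{secRed} introduces the K\"ahler reduction, and Section \ref{secRam} treats ramified covers.
Theorem \ref{thmA} is proved in Sections \ref{secLocal} and \ref{secComplex}, which deal with local fields and with $\C$, respectively.
Theorems \ref{thmB} and \ref{thmC} are deduced in Section \ref{secAppl}.

\section{Balanced metrics of Hodge-Riemann type and harmonic bundles}\label{secHR}

In this section we record the identities that replace the K\"ahler identities in low degree (Lemma \ref{hodge}).
We then extend Simpson's theorem on the ubiquity of variations of Hodge structure (Proposition \ref{ubiquity}).

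\medskip
All manifolds are connected, and we write $\Gamma=\pi_1(X)$.
Except in Section \ref{secRed}, $X$ is compact and has a Hodge-Riemann balanced structure $(F,\omega,\Omega)$.
This structure lifts to finite \'etale covers.
Norms are taken with respect to $F$, and we put $\Psi=\omega\wedge\Omega$.
A $2$-form $\gamma$ is \emph{primitive} if $\gamma\wedge\Psi=0$.
We let $J$ act on $(p,q)$-forms as $i^{p-q}$, and set $d^c=J^{-1}dJ$.

For forms with values in a Hermitian bundle, $\langle\cdot\wedge\cdot\rangle$ is the sesquilinear pairing.
The Hodge-Riemann relations of \cite[Def.~2.7]{cw} say that there is a constant $c>0$ with
\begin{equation}\label{HR}
-\langle\gamma\wedge J\gamma\rangle\wedge\Omega\ \ge\ c\,|\gamma|^2\,dV\qquad\text{for every primitive $2$-form }\gamma.
\end{equation}

Let $(E,D)$ be a flat bundle with a Hermitian metric $h$.
Write $D=\nabla+\psi$, with $\nabla=\del+\delbar$ unitary and $\psi=\theta+\theta^*$ self-adjoint, where $\theta$ has type $(1,0)$.
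Set
$$
D''=\delbar+\theta,\qquad D'=\del+\theta^*,\qquad D^\dagger=\nabla-\psi,\qquad D^c=J^{-1}D^\dagger J=i(D''-D').
$$
We call $(E,D,h)$ a \emph{harmonic bundle} if $(D'')^2=0$.
In that case $(\delbar,\theta)$ is a Higgs structure and $DD^c=-D^cD$.
Harmonic bundles are preserved by tensor operations and by holomorphic pull-back.

By \cite{corlette}, a flat bundle is semisimple if and only if it has a metric that is critical for the energy $\|\psi\|^2$.
By the proof of \cite[Thm.~5.1]{cw}, every such metric on $X$ defines a harmonic bundle.

\begin{lemma}\label{hodge}
Let $(E,D,h)$ be a harmonic bundle on $X$ and let $a$ be an $E$-valued $1$-form.
\begin{enumerate}[label=(\roman*)]
\item There is a section $s$ such that $D^c(a+Ds)$ is primitive.
\item If $D^ca$ is primitive and $DD^ca=0$, then $D^ca=0$.
\item Both statements hold with $D$ and $D^c$ exchanged.
\item Let $\cH(E)$ be the space of $1$-forms killed by $D$ and $D^c$. On $1$-forms,
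$$
\ker D=\cH(E)\oplus\im D,\qquad \ker D^c=\cH(E)\oplus\im D^c.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
The inner product of two $1$-forms is $(a,b)=-\int\langle a\wedge Jb\rangle\wedge\Psi$.
The connections $D$ and $D^\dagger$ are dual with respect to $h$, and $d\Psi=0$.
Hence $D^*a=0$ if and only if $D^ca$ is primitive, and $(D^c)^*a=0$ if and only if $Da$ is primitive.
Solving $D^*Ds=-D^*a$ proves (i), and similarly with $D^c$.

For (ii), put $\gamma=D^ca$, so that $J\gamma=D^\dagger Ja$. Since $d\Omega=0$,
$$
\int\langle\gamma\wedge J\gamma\rangle\wedge\Omega=-\int\langle D\gamma\wedge Ja\rangle\wedge\Omega=0,
$$
and $\gamma=0$ by \eqref{HR}.
If instead $\gamma=Da$, the first integral equals
$$
\int\langle J\gamma\wedge Da\rangle\wedge\Omega=-\int\langle JD^c\gamma\wedge a\rangle\wedge\Omega.
$$
This proves (iii).
Item (iv) follows from (i)--(iii), since $\cH(E)$ is orthogonal to $\im D$ and to $\im D^c$.
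\end{proof}

The next lemma needs no metric assumption, so we can apply it to fibres.

\begin{lemma}\label{maxpr}
Let $N$ be any compact complex manifold.
\begin{enumerate}[label=(\roman*)]
\item A flat section of a harmonic bundle on $N$ is killed by $\theta$, $\theta^*$ and $\nabla$.
Thus flat morphisms of harmonic bundles are morphisms of Higgs bundles, and a harmonic bundle with trivial monodromy has $\theta=0$ and a flat metric.
\item An exact $1$-form on $N$ that is $d^c$-closed vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
If $De=0$, then along a holomorphic disc on which $\theta=A\,dz$ we have
$\del_z\del_{\bar z}|e|^2=2|Ae|^2+2|A^*e|^2$.
So $|e|^2$ is plurisubharmonic, hence constant, and (i) follows.
Item (ii) is the maximum principle for pluriharmonic functions.
\end{proof}

A harmonic bundle is a \emph{complex variation of Hodge structure} if it has an orthogonal, $\nabla$-parallel splitting $E=\bigoplus E^p$ with $\theta(E^p)\subset E^{p-1}\otimes\Omega^1_X$.
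The following result is due to Simpson \cite{simpson} for projective manifolds; see \cite{CCE} for K\"ahler manifolds.
We prove it by minimizing Hitchin's energy function \cite{hitchin}, which avoids moduli spaces.

\begin{proposition}\label{ubiquity}
Every connected component of $\Hom(\Gamma,\GL_r(\C))$ contains the monodromy of a complex variation of Hodge structure.
\end{proposition}

\begin{proof}
The component is closed and invariant under conjugation, so it contains the semisimplifications of its elements.
Take a sequence of harmonic bundles with monodromy in the component and minimizing $\|\psi\|^2$.
The associated equivariant harmonic maps to $\GL_r(\C)/\mathrm U(r)$ have uniformly bounded derivatives, by the Bochner formula.
After conjugating, we may assume that they agree at a base point.
A subsequence then converges smoothly, together with the monodromies, so the minimum is attained.

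Let $(E,D,h)$ be an irreducible summand of a minimizer.
For real $t$ near $1$ we look for a metric $h_t=h(e^{s_t}\cdot,\cdot)$, with $s_t$ self-adjoint and trace-free, such that
\begin{equation}\label{HE}
i\tr_F\big(\Theta_{h_t}+t^2[\theta,\theta^{*_t}]\big)=0 .
\end{equation}
Here $\Theta_{h_t}$ is the Chern curvature of $(E,\delbar)$ and $*_t$ is the adjoint for $h_t$.
The linearization in $s$ at $(t,s)=(1,0)$ is an elliptic operator of index zero.
Since $d\Psi=0$, its quadratic form is $\|\del s\|^2+\|[s,\theta]\|^2$.
Its kernel consists of trace-free flat endomorphisms, so it is zero.
The implicit function theorem gives a smooth family $h_t$ with $h_1=h$.

The curvature $\Theta_t$ of $D_t=\nabla_{h_t}+t\theta+t\theta^{*_t}$ is primitive by \eqref{HE}.
Its $(1,1)$-part is skew-adjoint and the remaining part is self-adjoint, so
$$
\tr(\Theta_t\wedge\Theta_t)\wedge\Omega=-\langle\Theta_t\wedge J\Theta_t\rangle\wedge\Omega.
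$$
The left-hand side is exact, because $E$ has a flat connection.
By \eqref{HR}, $D_t$ is flat, and $(E,D_t,h_t)$ is a harmonic bundle.
Minimality shows that $t^2\|\theta\|^2_{h_t}$ is stationary at $t=1$.

Let $s$ be the derivative of $s_t$ at $t=1$, and put $\phi=2\theta+[s,\theta]$.
Stationarity means that $(\theta,\phi)=0$.
Differentiating \eqref{HE} gives $i\tr_F(\delbar\del s+[\theta,\phi^*])=0$, and pairing with $s$ gives $\|\del s\|^2+([s,\theta],\phi)=0$.
Therefore
$$
\|\del s\|^2+\|\phi\|^2=2(\theta,\phi)=0.
$$
Thus $s$ is parallel and $[s,\theta]=-2\theta$.
The eigenspaces of $s$ give the required splitting.
\end{proof}

\section{The K\"ahler reduction}\label{secRed}

In this section $X$ is any compact complex manifold.
We define the analogue of the algebraic reduction for class $\cC$, and show that a representation that is finite on its fibres descends to the base after a finite \'etale cover (Lemma \ref{descent}).

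\medskip
An irreducible compact complex space is in class $\cC$ if it is bimeromorphic to a compact K\"ahler manifold.
This class is stable under products, irreducible subspaces and meromorphic images.
It also contains every irreducible space with a projective morphism, for instance a finite one, to a space in class $\cC$ \cite{fujiki,varouchas}.

Among the dominant meromorphic maps from $X$ to spaces in class $\cC$, choose one whose target has maximal dimension.
By resolution and Stein factorization we obtain a modification $\mu\colon\hat X\to X$, with $\hat X$ smooth, and a holomorphic surjection $f\colon\hat X\to Y$ with connected fibres onto a compact K\"ahler manifold.

\begin{definition}\label{defred}
We call $f$ a \emph{K\"ahler reduction} of $X$.
We denote by $Y^\circ$ a dense Zariski open set over which $f$ is a submersion, and by $X_y$ the fibre over $y\in Y^\circ$.
We let $K$ be the image of $\pi_1(X_y)$ in $\Gamma=\pi_1(X)=\pi_1(\hat X)$.
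\end{definition}

Since $f$ is a differentiable fibre bundle over $Y^\circ$, the group $K$ is a finitely generated normal subgroup of $\Gamma$, independent of $y$.
Objects on $X$ will be restricted to $X_y$ by means of $\mu$.

\begin{lemma}\label{maximal}
Let $\pi\colon\Sigma\to X$ be a finite surjective map, with $\Sigma$ normal and irreducible, and let $g$ be a meromorphic map from $\Sigma$ to a space $N$ in class $\cC$.
Then, at a general point, $g$ is constant along the fibres of $\Sigma\dashrightarrow Y$.
\end{lemma}

\begin{proof}
Suppose first that $\Sigma=X$.
The image of $(f,g)$ is in class $\cC$ and dominates $Y$.
By maximality it is generically finite over $Y$, which is the claim.
In general, let $d$ be the degree of $\pi$ and apply the first case to the meromorphic map
$x\mapsto\sum_{\pi(p)=x}g(p)$
from $X$ to the symmetric product $\mathrm{Sym}^dN$, which is in class $\cC$.
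\end{proof}

In particular, $f$ is unique up to bimeromorphic equivalence, and $K$ does not depend on the model.
If $X'\to X$ is a finite \'etale cover with fundamental group $\Gamma'$, the lemma also shows that the K\"ahler reduction of $X'$ is a smooth model of the Stein factorization of $X'\times_X\hat X\to Y$.
The corresponding subgroup is then $K\cap\Gamma'$.

The next argument is standard in the theory of Shafarevich maps; compare \cite{kollar} and \cite[\S2]{CCE}.

\begin{lemma}\label{descent}
Let $\rho\colon\Gamma\to H$ be a homomorphism to a residually finite group, with $\rho(K)$ finite.
Then there are a finite Galois \'etale cover $X'\to X$, with group $G$, and a $G$-equivariant K\"ahler reduction $f'\colon\hat X'\to Y'$ of $X'$, such that $\rho|_{\pi_1(X')}$ factors through the surjection $f'_*\colon\pi_1(X')\to\pi_1(Y')$.
\end{lemma}

\begin{proof}
After blowing up, we may assume that $B=Y\setminus Y^\circ$ is a simple normal crossing divisor.
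Cover $Y$ by finitely many polydiscs $U$ in which $B$ is a union of coordinate hyperplanes.
Let $\Gamma_U$ be the image of $\pi_1(f^{-1}(U))$ in $\Gamma$.
Then $\Gamma_U/K$ is a quotient of $\pi_1(U\setminus B)\cong\Z^l$.

Take a small holomorphic disc in $\hat X$, centred over a general point of the $j$-th hyperplane and not contained in $f^{-1}(B)$.
Its boundary is contractible in $\hat X$ and maps to a positive multiple of the $j$-th generator of $\Z^l$.
Hence $\Gamma_U/K$ is finite, and so is $\rho(\Gamma_U)$.

By residual finiteness, there is a normal subgroup $\Gamma'$ of finite index with $\Gamma'\cap\Gamma_U\subset\ker\rho$ for all $U$.
Let $X'$ be the corresponding cover, and let
$$
X'\times_X\hat X\xrightarrow{\ g\ }Y_1\longrightarrow Y
$$
be the Stein factorization.
The principal $H$-bundle defined by $\rho$ is trivial on the $g$-preimages of the sets of an open cover of $Y_1$.
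Since $g$ is proper with connected fibres, this bundle is pulled back from $Y_1$.

Let $Y'\to Y_1$ be a $G$-equivariant projective resolution.
Then $Y'$ is projective over $Y$, hence K\"ahler.
We take for $\hat X'$ an equivariant resolution of the graph of $X'\dashrightarrow Y'$.
The map $f'_*$ is surjective because $f'$ has connected fibres.
\end{proof}

\section{Hodge theory on ramified covers}\label{secRam}

We return to a Hodge-Riemann balanced manifold $X$.
This section contains the main analytic result, Proposition \ref{ramified}.
It shows that every finite cover of $X$ has an Albanese map, although the pull-back of $\Omega$ is degenerate.

\medskip
Let $\pi\colon\Sigma\to X$ be finite and surjective, with $\Sigma$ normal and irreducible, and let $\nu\colon\tilde\Sigma\to\Sigma$ be a resolution.
Let $\mathcal Z(\Sigma)=H^0(\Sigma,d\mathcal O_\Sigma)$ be the space of $1$-forms that are locally differentials of holomorphic functions on $\Sigma$.

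\begin{remark}\label{pushdown}
Let $\eta$ be a closed holomorphic $1$-form on $\tilde\Sigma$ whose local primitives are locally constant on the fibres of $\nu$.
Then $\eta\in\mathcal Z(\Sigma)$.
Indeed, the local primitives vanishing on a fibre $\nu^{-1}(p)$ glue to a holomorphic function near that fibre, and this function descends because $\Sigma$ is normal.
\end{remark}

\begin{proposition}\label{ramified}
The map $\mathcal Z(\Sigma)\to H^1(\Sigma,\R)$, $\eta\mapsto[\operatorname{Re}\eta]$, is an isomorphism.
\end{proposition}

\begin{proof}
Injectivity follows from the maximum principle.
For surjectivity, we first find a harmonic representative on the unramified part.
We then justify an integration by parts against $\Omega$, first across the smooth part of the branch locus and then across its singular part.

Let $\Delta\subset X$ be a proper analytic subset outside which $\pi$ is \'etale.
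Let $Z$ be the union of its singular locus and of its components of codimension at least $2$.
The manifold $\Sigma^\circ=\pi^{-1}(X\setminus\Delta)$ is connected.
We give it the metric $\pi^*F$, omit $\pi^*$ from the notation, and take all integrals over $\Sigma^\circ$.

\smallskip\noindent
\emph{Step 1: a harmonic representative.}
Fix a class in $H^1(\Sigma,\R)$.
Cover $X$ by small open sets, and let $V_i$ be the connected components of their preimages.
We may represent the class by a locally constant cocycle $c_{ij}$.
A partition of unity on $X$ lifts to a partition of unity $\{\varphi_j\}$ subordinate to $\{V_j\}$.
The functions $\phi_i=\sum_jc_{ij}\varphi_j$ satisfy $\phi_i-\phi_j=c_{ij}$.
Near every point of $V_i$, the function $\phi_i$ is the pull-back of a smooth function on $X$.
Thus $a=d\phi_i$ is a closed form on $\Sigma^\circ$, and both $a$ and $d^*a$ are bounded.

We need some facts on $W^{1,2}(\Sigma^\circ)$; compare \cite{LT}.
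The set $\Delta$ has zero capacity.
By truncating and then cutting off, we see that compactly supported functions are dense in $W^{1,2}(\Sigma^\circ)$.
For such a function $v$, put
$$
\hat v(x)=\Big(\sum_{\pi(p)=x}v(p)^2\Big)^{1/2},\qquad\text{so that}\qquad |d\hat v|^2(x)\le\sum_{\pi(p)=x}|dv|^2(p).
$$
The Sobolev inequality on $X$ therefore gives $W^{1,2}(\Sigma^\circ)\subset L^{2n/(n-1)}$.
As the volume is finite, the inclusion in $L^2$ is compact.
As $\Sigma^\circ$ is connected, the Poincar\'e inequality follows.

The function $d^*a$ has mean zero, again because $\Delta$ has zero capacity.
Hence there is $v\in W^{1,2}(\Sigma^\circ)$ with $d^*dv=-d^*a$, and $v$ is bounded by Moser iteration.
The functions $u_i=\phi_i+v$ are locally bounded on $V_i$ and harmonic on $V_i\cap\Sigma^\circ$.
We drop the index $i$, since $du$ and $b=dd^cu$ are globally defined.
The real $(1,1)$-form $b$ is primitive because $F$ is balanced.

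Test the equation for $v$ with $\chi^2v$, where $\chi$ is a standard cut-off function of a ball in $X$.
This gives
\begin{equation}\label{morrey}
\int_{\pi^{-1}(U)}|du|^2\le Ct^{2n-2}\qquad\text{for every ball $U\subset X$ of radius }t.
\end{equation}

\smallskip\noindent
\emph{Step 2: the smooth part of the branch locus.}
Near a point of $\Delta\setminus Z$, choose coordinates $(z,w)\in\C\times\C^{n-1}$ with $\Delta=\{z=0\}$.
There $\pi$ is a disjoint union of maps $(\zeta,w)\mapsto(\zeta^m,w)$.

On each piece, $u$ is a weak $W^{1,2}$ solution of a uniformly elliptic equation in divergence form, whose coefficients are smooth functions of $(z,w)$.
Translations in $w$ lift to $\Sigma$.
The method of difference quotients then shows, by induction, that all derivatives of $u$ with respect to $w$ and $\bar w$ belong to $W^{1,2}$, on a smaller chart.
In particular, all coefficients of $b$ other than $u_{z\bar z}$ are in $L^2$.
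So is $u_{z\bar z}$, because $b\wedge\Psi=0$.

Let $\xi_j(z)$ be a cut-off function equal to $1$ where $\log(-\log|z|)\le j$ and to $0$ where $\log(-\log|z|)\ge j+1$, with $|d\xi_j|\le C/\big(|z|\,\big|\log|z|\big|\big)$.
Hardy's inequality along rays shows that $\phi/(|z|\log|z|)\in L^2$ for $\phi\in W^{1,2}$.
Hence $\|\phi\,d\xi_j\|_{L^2}\to0$ for such $\phi$.

The form $d\xi_j$ involves only $dz$ and $d\bar z$.
So in each term of $d\xi_j\wedge d^cu\wedge b$, either the factor from $d^cu$ or the factor from $b$ involves only derivatives in $w,\bar w$.
Thus
$$
|d\xi_j\wedge d^cu\wedge b|\le C\,|d\xi_j|\,\big(|\nabla_wu|\,|b|+|du|\,|\nabla_w^2u|\big),
$$
and the right-hand side tends to zero in $L^1$.

We can now apply Stokes' theorem, using a partition of unity and $d\Omega=0$.
For every Lipschitz function $\chi$ with compact support in $X\setminus Z$, we obtain
$$
\int\chi^2\,b\wedge b\wedge\Omega=-2\int\chi\,d\chi\wedge d^cu\wedge b\wedge\Omega.
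$$
By \eqref{HR} and the Cauchy--Schwarz inequality,
\begin{equation}\label{caccio}
\int\chi^2|b|^2\le C\int|d\chi|^2|du|^2,
\end{equation}
with $C$ independent of $\chi$.

\smallskip\noindent
\emph{Step 3: the singular part of the branch locus.}
Let $\delta$ be the distance to $Z$.
The compact analytic set $Z$ has dimension at most $n-2$.
By Lelong's volume bound, $\{\delta<t\}$ can be covered by $Ct^{4-2n}$ balls of radius $2t$.
Hence \eqref{morrey} gives $\int_{\{\delta<t\}}|du|^2\le Ct^2$.

Let $\chi_\varepsilon$ be $0$ for $\delta\le\varepsilon^2$, be $1$ for $\delta\ge\varepsilon$, and be affine in $\log\delta$ in between.
Summing over dyadic shells, we get
$$
\int|d\chi_\varepsilon|^2|du|^2\le \frac{C}{|\log\varepsilon|}\longrightarrow0.
$$
By \eqref{caccio}, $b=0$.

\smallskip\noindent
\emph{Step 4: conclusion.}
Each $u_i$ is locally bounded and pluriharmonic outside an analytic subset.
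It therefore extends to a pluriharmonic function on $\nu^{-1}(V_i)$.
This extension is constant on the fibres of $\nu$, which are compact and connected.
The local primitives of $\eta=2\del u$ have constant real part on these fibres, so they are locally constant there.
By Remark \ref{pushdown}, $\eta\in\mathcal Z(\Sigma)$.
Finally $u_i-u_j=c_{ij}$, so $\operatorname{Re}\eta$ represents the given class.
\end{proof}

\begin{corollary}\label{forms}
At a general point, every $\eta\in\mathcal Z(\Sigma)$ vanishes along the fibres of $\Sigma\dashrightarrow Y$.
In particular, every homomorphism $\Gamma\to\R$ vanishes on $K$.
\end{corollary}

\begin{proof}
By Proposition \ref{ramified}, the image of $H_1(\Sigma,\Z)$ in $\mathcal Z(\Sigma)^*$ is a lattice.
Integration defines a holomorphic map from $\Sigma$ to the quotient torus, and every $\eta$ is the pull-back of a constant form.
Now apply Lemma \ref{maximal}.
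The last assertion is the case $\Sigma=X$.
\end{proof}

\section{Representations over local fields}\label{secLocal}

We now prove that all eigenvalues of all representations are integral on $K$ (Proposition \ref{integral}).
This already gives Theorem \ref{thmA} in positive characteristic.
The spectral cover in the proof is that of \cite{katzarkov,zuo}.

\medskip
Let $L$ be a non-archimedean local field and let $\mathcal B$ be the Bruhat--Tits building of $\PGL_r(L)$.
Its apartments are copies of $\{x\in\R^r:\sum x_k=0\}$, and changes of chart are permutations followed by translations.
We use the following theorem, which holds for any compact Riemannian manifold.
For existence see \cite[Thm.~2.1.3]{KS}, and for regularity see \cite[Thms.~2.4 and 6.4]{GS}, also recalled in \cite{BDDM}.

\begin{theorem}[Gromov--Schoen, Korevaar--Schoen]\label{GS}
Let $\rho\colon\Gamma\to\GL_r(L)$ be irreducible, so that it fixes no point at infinity of $\mathcal B$.
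There is a $\rho$-equivariant Lipschitz harmonic map $u$ from the universal cover of $X$ to $\mathcal B$.
Outside a closed set $S\subset X$ of Hausdorff codimension at least $2$, the map $u$ locally takes values in an apartment.
Moreover, there are Lipschitz functions $0\le\chi_j\le1$, vanishing near $S$ and converging to $1$ on $X\setminus S$, such that
$$
\int_X|d\chi_j|\,\big(|du|^2+|\nabla du|\big)\longrightarrow0 .
$$
\end{theorem}

\begin{lemma}\label{bounded}
For every $\rho\colon\Gamma\to\GL_r(L)$ and every $\gamma\in K$, the eigenvalues of $\rho(\gamma)$ have absolute value $1$.
\end{lemma}

\begin{proof}
Passing to composition factors, we may assume that $\rho$ is irreducible.
By Corollary \ref{forms}, $\log|\det\rho|$ vanishes on $K$.
Since point stabilizers in $\PGL_r(L)$ are compact, it suffices to show that $K$ fixes a point of $\mathcal B$.

Locally on $X\setminus S$, write $u=(u_1,\dots,u_r)$.
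The $u_k$ are harmonic functions, defined up to order and additive constants.
The forms $b_k=dd^cu_k$ are primitive, and $|b_k|\le C(|\nabla du|+|du|)$.
The $3$-form $\sum d^cu_k\wedge b_k$ is well defined on $X\setminus S$.
By \eqref{HR} and Stokes' theorem,
$$
c\int\chi_j\sum_k|b_k|^2\le\int d\chi_j\wedge\sum_kd^cu_k\wedge b_k\wedge\Omega\longrightarrow0.
$$
Hence the $u_k$ are pluriharmonic.

The elementary symmetric functions of $\del u_1,\dots,\del u_r$ are bounded holomorphic sections $\tau_k$ of $\mathrm{Sym}^k\Omega^1_X$ on $X\setminus S$.
They extend to $X$, because $S$ has zero $(2n-1)$-dimensional Hausdorff measure.

Consider the $r$-tuples of covectors whose elementary symmetric functions are the $\tau_k$.
They form an analytic subset of $(T^*X)^{\oplus r}$ that is finite and surjective over $X$.
Let $\pi\colon\Sigma\to X$ be the normalization of a component dominating $X$, and let $\eta_1,\dots,\eta_r$ be the tautological sections of $\pi^*T^*X$.
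By unique factorization, on a dense open set they agree locally with the $\del u_k$, up to order.
So they define closed holomorphic forms on $\tilde\Sigma$.
As they are sections of the pull-back of $T^*X$, their local primitives are locally constant on the fibres of $\nu$.
Thus $\eta_k\in\mathcal Z(\Sigma)$, by Remark \ref{pushdown}.

By Corollary \ref{forms}, all the $\tau_k$ restrict to zero on the fibres $X_y$.
Hence $d(u\circ\mu)$ vanishes along these fibres, outside $\mu^{-1}(S)$.
By Fubini's theorem, $\mu^{-1}(S)\cap X_y$ has measure zero in $X_y$ for almost every $y$.
For such $y$, the Lipschitz map $u\circ\mu$ is constant on each component of the preimage of $X_y$ in the universal cover.
This constant is fixed by $K$.
\end{proof}

\begin{proposition}\label{integral}
Let $\Bbbk$ be a field, $\rho\colon\Gamma\to\GL_r(\Bbbk)$ a representation and $\gamma\in K$.
The eigenvalues of $\rho(\gamma)$ are algebraic integers if $\operatorname{char}\Bbbk=0$, and roots of unity otherwise.
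In the latter case $\rho(K)$ is finite.
\end{proposition}

\begin{proof}
Let $t$ be an eigenvalue.
We may assume that $\Bbbk$ is finitely generated and contains $t$.
Suppose that $t$ is not integral over the prime ring.
We claim that $\Bbbk$ embeds in a non-archimedean local field in such a way that $|t|>1$, which contradicts Lemma \ref{bounded}.

If $t$ is algebraic, then the characteristic is zero, and we choose a finite place of $\Q(t)$ with $|t|>1$.
If $t$ is transcendental, we send it to a transcendental element of $\Q_p$ or $\mathbb F_p((s))$ of absolute value greater than $1$.
Local fields have infinite transcendence degree over their prime field.
So in both cases the embedding extends to $\Bbbk$, after a finite extension of the local field.

In positive characteristic, it follows that the finitely generated linear group $\rho(K)$ is a torsion group.
It is then finite by Schur's theorem, which holds over any field \cite{wehrfritz}.
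\end{proof}

\section{Complex representations}\label{secComplex}

In this section we complete the proof of Theorem \ref{thmA}.
We treat in turn semisimple representations (Proposition \ref{semisimple}), extension classes (Proposition \ref{extension}) and iterated extensions (Proposition \ref{iterated}).
In the first two cases, a counterexample would give a map to a space in class $\cC$ that is not constant on $X_y$.

\medskip
The use of one variation of Hodge structure for each component of the representation variety, in the next proof, comes from \cite{eyssidieux}.

\begin{proposition}\label{semisimple}
If $\rho\colon\Gamma\to\GL_r(\C)$ is semisimple, then $\rho(K)$ is finite.
\end{proposition}

\begin{proof}
Let $R_1,\dots,R_l$ be the connected components of $\Hom(\Gamma,\GL_r(\C))$.
For $\gamma\in K$, the trace of $\gamma$ is a continuous function on $R_j$ with values in the algebraic integers, by Proposition \ref{integral}.
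It is therefore constant.

By Proposition \ref{ubiquity}, choose a complex variation of Hodge structure $\sigma_j\in R_j$, and let $\sigma=\bigoplus\sigma_j$.
Semisimple representations remain semisimple on the normal subgroup $K$, and such representations are determined by their characters.
So $\rho|_K\cong\sigma_j|_K$ for some $j$, and it suffices to prove that $\sigma(K)$ is finite.

The group $\Aut(\C)$ permutes the $R_j$.
Hence the character of $\sigma|_K$ takes values in $\Z$.
The matrix algebra spanned by $\sigma(K)$ is semisimple, so its trace form is non-degenerate.
If $\sigma(\gamma_1),\dots,\sigma(\gamma_d)$, with $\gamma_k\in K$, is a basis of this algebra, then $x\mapsto(\tr x\sigma(\gamma_k))_k$ is a linear isomorphism onto $\C^d$ that sends $\sigma(K)$ into $\Z^d$.
Thus $\sigma(K)$ is discrete.
By Selberg's lemma, after a finite \'etale cover of $X$ we may assume that it is also torsion-free.

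Let $\mathcal D$ be the period domain of $\sigma$.
The quotient $\sigma(K)\backslash\mathcal D$ is a complex manifold, and the period map induces horizontal holomorphic maps $X_y\to\sigma(K)\backslash\mathcal D$.
Let $Z_y$ be the image of $X_y$.
Let $\mathcal L=\bigotimes_p\det\mathcal F^p$ be the Griffiths line bundle, where $\mathcal F^\bullet$ is the Hodge filtration.
It is defined both on $\hat X$ and on $\sigma(K)\backslash\mathcal D$, and its curvature is positive on non-zero horizontal vectors \cite{griffiths}.

Suppose that $\dim Z_y>0$.
On a resolution of $Z_y$, the bundle $\mathcal L$ is semipositive, and positive somewhere.
By Siu's theorem \cite{siu}, such a line bundle on a compact complex manifold is big.
Hence $h^0(X_y,\mathcal L^m)\ge2$ for some $m>0$.

On the other hand, $f_*\mathcal L^m$ has rank at most $1$ for every $m$.
Otherwise $\hat X\dashrightarrow\mathbb P(f_*\mathcal L^m)$ would be non-constant on general fibres, contrary to Lemma \ref{maximal}.
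By Grauert's base change theorem, $h^0(X_y,\mathcal L^m)\le1$ for all $m$ when $y$ is very general.
For such $y$, the set $Z_y$ is a point.
So the discrete group $\sigma(K)$ lies in the compact stabilizer of a point of $\mathcal D$, and it is finite.
\end{proof}

Let $V$ be a semisimple complex representation that is trivial on $K$, and let $E$ be its harmonic bundle.
By Lemma \ref{maxpr}, on $X_y$ we have $\theta=0$, and in a flat frame $D=d$ and $D^c=d^c$.
By Lemma \ref{hodge}, $\cH(E)\cong H^1(\Gamma,V)$.
By Lemma \ref{maxpr} again, a form in $\cH(E)$ vanishes on $X_y$ if and only if its class restricts to zero in $\Hom(K,V)$.

\begin{proposition}\label{extension}
If $V$ is semisimple and trivial on $K$, then the restriction map $H^1(\Gamma,V)\to\Hom(K,V)$ is zero.
\end{proposition}

\begin{proof}
Let $M_V$ be the image of the restriction map.
Let $\mathcal S$ be the set of isomorphism classes of irreducible $V$ that are trivial on $K$ and have $M_V\ne0$.
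Assuming that $\mathcal S$ is not empty, we construct a K\"ahler torus bundle over $Y$ that contradicts Lemma \ref{maximal}.

\smallskip\noindent
\emph{Step 1: a lattice.}
The group $\Gamma$ acts by conjugation on the finite-dimensional space $\Hom(K,\C)$, and $M_V\subset\Hom_\Gamma(V^*,\Hom(K,\C))$.
By Schur's lemma, the evaluation map
$$
\bigoplus_{V\in\mathcal S}M_V\otimes V^*\longrightarrow\Hom(K,\C)
$$
is injective.
In particular, $\mathcal S$ is finite.

The image $W$ is stable under $\Aut(\C)$, since field automorphisms act on irreducible representations and on their cocycles.
So $W$ is spanned by $W_\Z=W\cap\Hom(K,\Z)$.
Let $\Lambda$ be the lattice dual to $W_\Z$.
It is a non-zero $\Gamma$-module, trivial on $K$, with
\begin{equation}\label{lambda}
\Lambda_\C=\bigoplus_{V\in\mathcal S}M_V^*\otimes V .
\end{equation}
Evaluation gives a homomorphism $\kappa\colon K\to\Lambda$ whose image spans $\Lambda_\C$.

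\smallskip\noindent
\emph{Step 2: a Hodge structure.}
Let $V\in\mathcal S$, with harmonic bundle $E$.
For $|\lambda|=1$, the connection $\nabla+\lambda\theta+\bar\lambda\theta^*$ defines a harmonic bundle $E_\lambda$ with the same metric.
It is irreducible and trivial on $K$, by Lemma \ref{maxpr}.
Separating types in the equations $D'a=D''a=0$ shows that
$$
a^{1,0}+a^{0,1}\longmapsto\lambda a^{1,0}+a^{0,1}
$$
maps $\cH(E)$ to $\cH(E_\lambda)$.
This map preserves non-vanishing on $X_y$, so the monodromy of $E_\lambda$ belongs to $\mathcal S$.

As $\mathcal S$ is finite, there is an isomorphism $g\colon E_\lambda\to E_{\lambda'}$ with $\lambda'/\lambda$ not a root of unity.
By Lemma \ref{maxpr} and irreducibility, $g$ is parallel, it is unitary after scaling, and $g\theta g^{-1}=(\lambda'/\lambda)\theta$.
As in \cite[Lemma 4.1]{simpson}, its eigenspaces make $E=\bigoplus E^p$ a complex variation of Hodge structure.

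Assign degree $p$ to the $(1,0)$-forms with values in $E^{p-1}$ and to the $(0,1)$-forms with values in $E^p$.
The operators $D'$ and $D''$ are homogeneous, so $\cH(E)$ is graded.
So is the subspace of forms vanishing on $X_y$.
We identify $M_V=\bigoplus M_V^p$ with a graded complement of this subspace.
By \eqref{lambda}, $\Lambda_\C$ becomes a complex variation of Hodge structure $\bigoplus\Lambda^k$, with $(M_V^p)^*\otimes E^q$ in degree $q-p$.

Choose homogeneous bases $m_j$ of the spaces $M_V$, and put
$$
\alpha=\sum_jm_j^*\otimes m_j\in\cH(\Lambda_\C).
$$
Then $\alpha^{1,0}$ takes values in $\Lambda^{-1}$, $\alpha^{0,1}$ takes values in $\Lambda^0$, and the periods of $\alpha$ on $K$ are given by $\kappa$.

On $X_y$ the bundles $\Lambda^k$ are constant, and $\alpha$ is real, by Lemma \ref{maxpr}(ii) applied to $\alpha-\bar\alpha$.
Let $P\subset\Lambda^{-1}$ be the span of the values of $\alpha^{1,0}$ on $X_y$.
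Then $\bar P\subset\Lambda^0$, and $P+\bar P=\Lambda_\C$ because the periods span.
It follows that
$$
\Lambda_\C=\Lambda^{-1}\oplus\Lambda^0,\qquad\overline{\Lambda^{-1}}=\Lambda^0
$$
on every $X_y$, and hence on all of $X$ by continuity.

Let $I$ be the complex structure on the bundle $\Lambda_\R$ that equals $i$ on $\Lambda^{-1}$.
The Hermitian form $h_0=h|_{\Lambda^{-1}}-h|_{\Lambda^0}$ is flat.
So $Q=-\operatorname{Im}h_0$ is a flat, $I$-invariant, skew form on $\Lambda_\R$, with $Q(v,Iv)=|v|_h^2$.
Thus $\Lambda$ is a variation of Hodge structure of weight $-1$, polarized over $\R$.
Replacing $\alpha$ by its real part, we obtain a closed $\Lambda_\R$-valued $1$-form with periods $\kappa$ on $K$ and with $\alpha\circ J=I\alpha$.

\smallskip\noindent
\emph{Step 3: a torus bundle.}
Let $\Phi$ be a primitive of $\alpha$ on the universal cover of $X$.
It is equivariant for an affine action of $\Gamma$ on $\Lambda_\R$, in which $K$ acts by the translations $\kappa$.
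So $\Gamma$ acts on the torus $\Lambda_\R/\Lambda$, and $K$ acts trivially.
This action factors through $(A\otimes\Lambda)\rtimes\GL(\Lambda)$ for some finitely generated subgroup $A\subset\R/\Z$.
That group is residually finite, as one sees by reducing modulo integers.

By Lemma \ref{descent}, after a finite \'etale cover of $X$ the action factors through $\pi_1(Y)$.
This replaces $K$ by a subgroup of finite index, on which $\kappa$ is still non-zero.
Let $\tilde Y$ be the universal cover of $Y$, and put
$$
T=\big(\tilde Y\times\Lambda_\R/\Lambda\big)\big/\pi_1(Y).
$$

The period map $I$ is a holomorphic map from $\hat X\times_Y\tilde Y$ to the Siegel space of $Q$, which is a bounded domain.
It is constant on the compact connected fibres over $\tilde Y$, so it descends holomorphically to $\tilde Y$.
Identify $\tilde Y\times\Lambda_\R$ with the holomorphic vector bundle $\Lambda_\C/\Lambda^0$.
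Constant sections are holomorphic, so the complex structure at $(y,v)$ is $J_Y\oplus I_y$.

If $\omega_Y$ is a K\"ahler form on $Y$, then $\omega_Y+Q$ is a K\"ahler form on $\tilde Y\times\Lambda_\R$.
Both the complex structure and this form descend to the compact manifold $T$.
The map $(f,\Phi)\colon\hat X\to T$ is holomorphic, because its differential $(df,\alpha)$ is complex linear.
It is non-constant on every $X_y$, because $\kappa\neq0$.
This contradicts Lemma \ref{maximal}.
\end{proof}

The last step rests on the formality argument of Goldman and Millson \cite{GM}.
Lemma \ref{hodge} supplies the part of it that we need.

\begin{proposition}\label{iterated}
If all composition factors of $\rho\colon\Gamma\to\GL_r(\C)$ are trivial on $K$, then $\rho$ is trivial on $K$.
\end{proposition}

\begin{proof}
Choose a smooth splitting of a composition series.
The flat bundle becomes $E=\bigoplus E_j$ with connection $D+\sum_{k\ge1}a_k$.
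Here $(E,D)$ is a harmonic bundle that is trivial on $K$, and $a_k$ is a $1$-form with values in $\bigoplus_j\Hom(E_j,E_{j-k})$.
Flatness reads
\begin{equation}\label{MC}
Da_k=-\sum_{i+j=k}a_i\wedge a_j.
\end{equation}

Changing the splitting by $1+s$, with $s$ of degree $k$, adds $Ds$ to $a_k$ and leaves $a_j$ unchanged for $j<k$.
By Lemma \ref{hodge}(i), we may thus assume that all the $D^ca_k$ are primitive.

Suppose that $D^ca_j=0$ for $j<k$.
Since $D^c$ is a derivation, \eqref{MC} gives $DD^ca_k=0$, and Lemma \ref{hodge}(ii) gives $D^ca_k=0$.
So this holds for all $k$.
By Lemma \ref{hodge}(iv), we can write $a_k=\beta_k+D^cs_k$, with $\beta_k$ killed by $D$ and $D^c$.

Now restrict to $X_y$.
There $\beta_k=0$ by Proposition \ref{extension}, so $a_k=d^cs_k$.
If $a_j$ vanishes on $X_y$ for $j<k$, then \eqref{MC} shows that $dd^cs_k=0$ on $X_y$.
Hence $s_k$ is constant there and $a_k$ vanishes too.
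By induction, the connection coincides with $D$ on $X_y$, and its monodromy on $X_y$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
In positive characteristic, this is Proposition \ref{integral}.
In characteristic zero, the matrix entries generate a finitely generated field, so we may assume that $\Bbbk=\C$.
The semisimplification of $\rho$ has finite image on $K$, by Proposition \ref{semisimple}.
By Selberg's lemma, it is trivial on $K\cap\Gamma'$ for some subgroup $\Gamma'\subset\Gamma$ of finite index.
Proposition \ref{iterated}, applied to the corresponding cover, shows that $\rho(K\cap\Gamma')=1$.
\end{proof}

\section{Results on fundamental groups and K\"ahlerianity}\label{secAppl}

We now deduce Theorems \ref{thmB} and \ref{thmC}.
Finitely generated linear groups are residually finite, by Malcev's theorem \cite{wehrfritz}.
So, by Theorem \ref{thmA}, Lemma \ref{descent} applies to every linear representation $\rho$ of $\Gamma$.
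We keep the notation $G$ and $f'\colon\hat X'\to Y'$ of that lemma.

\begin{corollary}\label{quotient}
For every linear representation $\rho$ of $\Gamma$, there are a compact K\"ahler manifold $M$ and a surjection $\Gamma\to\pi_1(M)$ whose kernel is contained in $\ker\rho$.
\end{corollary}

\begin{proof}
By \cite{serre}, $G$ acts freely on some simply connected projective manifold $P$.
The quotient $M=(Y'\times P)/G$ is a compact K\"ahler manifold.
The manifold $\hat M=(\hat X'\times P)/G$ is a modification of a bundle over $X$ with fibre $P$, so $\pi_1(\hat M)=\Gamma$.
The map $\hat M\to M$ is covered by $f'\times\mathrm{id}$.
It therefore induces a surjection of fundamental groups, with kernel $\ker f'_*\subset\ker\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Take the generic points of the finitely many irreducible components of the $\Q$-scheme $\Hom(\Gamma,\GL_r)$, and embed their residue fields in $\C$.
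Let $\rho$ be the direct sum of the resulting representations.
Its kernel is contained in the kernel of every representation in $\GL_r(\C)$.
Lemma \ref{descent} and Corollary \ref{quotient}, applied to $\rho$, give the first assertion of (i), and (ii).

If a representation of $\Gamma$ is semisimple, then so is its restriction to $\pi_1(X')$, and so is the induced representation of $\pi_1(Y')$.
The harmonic bundles on $X$ and on $Y'$ pull back to harmonic bundles on $\hat X'$ with the same monodromy.
By Lemma \ref{maxpr}(i), their Higgs bundles are isomorphic.
This completes (i).

Item (iii) is Corollary \ref{quotient} for a faithful $\rho$.

For (iv), take $\rho$ faithful.
Then $f'_*$ is an isomorphism, so $f'$ lifts to a proper map between the universal covers.
A compact K\"ahler manifold whose fundamental group is linear over $\C$ has holomorphically convex universal cover \cite[Th\'eor\`eme 3]{CCE}.
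Applying this to $Y'$, we see that the universal cover of $\hat X'$ is holomorphically convex.
It is a proper modification of the universal cover of $X$, and holomorphic functions descend under modifications.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Since $f$ has connected fibres, $X$ is in class $\cC$ as soon as $\dim Y=n$.

(i) Suppose that $\dim Y<n$.
Through a very general point of $X$ there passes a subvariety $\mu(X_y)$ of positive dimension.
Its normalization has $X_y$ as a resolution, so the fundamental group of the normalization has image $K$ in $\Gamma$.
By Theorem \ref{thmA}, no linear representation is generically large.

(ii) The classifying map $\hat X'\to B\rho(\Gamma)$ sends the fundamental class of $\hat X'$ to $|G|$ times the image of $[X]$.
Up to homotopy, it factors through $Y'$.
Hence $H_{2n}(Y',\Q)\ne0$, and $\dim Y=\dim Y'=n$.

(iii) By (i), $X$ is in class $\cC$.
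It contains no rational curve, because the representation is large.
A compact manifold in class $\cC$ without rational curves is K\"ahler \cite[Cor.~1.4]{HLX}.

(iv) Virtually polycyclic groups are linear \cite{wehrfritz}, so $X$ is in class $\cC$ by (ii), and $\Gamma$ is a K\"ahler group.
Polycyclic K\"ahler groups are virtually nilpotent \cite{AN}.
So a finite \'etale cover $X'$ of $X$ has the homotopy type of a nilmanifold.
Manifolds in class $\cC$ are formal \cite{DGMS}, and formal nilmanifolds are tori \cite{hasegawa}.
Hence the Albanese map $g$ of $X'$ is a homotopy equivalence, and in particular it is bimeromorphic.

If $g$ were not an isomorphism, it would have an exceptional divisor $E$.
The class $[E]$ would be non-zero, because $\int_E\Psi>0$, and it would satisfy $g_*[E]=0$.
This is impossible for a homotopy equivalence.
Thus $X'$ is a complex torus, and its finite \'etale quotient $X$ is K\"ahler.
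\end{proof}

\begin{remark}
K\"ahler groups that are linear over $\C$ are fundamental groups of smooth projective varieties \cite{claudon}.
So, for a group that is linear over $\C$, being the fundamental group of a compact Hodge-Riemann balanced manifold is equivalent to being that of a smooth projective variety.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} L.~Alessandrini and G.~Bassanelli, \emph{Compact $p$-K\"ahler manifolds}, Geom. Dedicata \textbf{38} (1991), 199--210.

\bibitem{AN} D.~Arapura and M.~Nori, \emph{Solvable fundamental groups of algebraic varieties and K\"ahler manifolds}, Compositio Math. \textbf{116} (1999), 173--188.

\bibitem{BD} I.~Biswas and S.~Dumitrescu, \emph{Nonabelian Hodge theory for Fujiki class $\mathcal C$ manifolds}, arXiv:2006.09055.

\bibitem{BDDM} D.~Brotbek, G.~Daskalopoulos, Y.~Deng and C.~Mese, \emph{Pluriharmonic maps into Euclidean buildings and symmetric differentials}, arXiv:2206.11835.

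\bibitem{CCE} F.~Campana, B.~Claudon and P.~Eyssidieux, \emph{Repr\'esentations lin\'eaires des groupes k\"ahl\'eriens: factorisations et conjecture de Shafarevich lin\'eaire}, Compos. Math. \textbf{151} (2015), 351--376.

\bibitem{cw} X.~Chen and R.~A.~Wentworth, \emph{The nonabelian Hodge correspondence for balanced Hermitian metrics of Hodge-Riemann type}, arXiv:2106.09133.

\bibitem{claudon} B.~Claudon, \emph{Smooth families of tori and linear K\"ahler groups}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{27} (2018), 477--496.

\bibitem{corlette} K.~Corlette, \emph{Flat $G$-bundles with canonical metrics}, J. Differential Geom. \textbf{28} (1988), 361--382.

\bibitem{DGMS} P.~Deligne, P.~Griffiths, J.~Morgan and D.~Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. \textbf{29} (1975), 245--274.

\bibitem{eyssidieux} P.~Eyssidieux, \emph{Sur la convexit\'e holomorphe des rev\^etements lin\'eaires r\'eductifs d'une vari\'et\'e projective alg\'ebrique complexe}, Invent. Math. \textbf{156} (2004), 503--564.

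\bibitem{EKPR} P.~Eyssidieux, L.~Katzarkov, T.~Pantev and M.~Ramachandran, \emph{Linear Shafarevich conjecture}, Ann. of Math. (2) \textbf{176} (2012), 1545--1581.

\bibitem{fm} A.~Fino and A.~Mainenti, \emph{On the existence of balanced metrics of Hodge-Riemann type}, arXiv:2408.14377.

\bibitem{fujiki} A.~Fujiki, \emph{Closedness of the Douady spaces of compact K\"ahler spaces}, Publ. Res. Inst. Math. Sci. \textbf{14} (1978), 1--52.

\bibitem{GM} W.~M.~Goldman and J.~J.~Millson, \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ. Math. IH\'ES \textbf{67} (1988), 43--96.

\bibitem{griffiths} P.~A.~Griffiths, \emph{Periods of integrals on algebraic manifolds, III}, Publ. Math. IH\'ES \textbf{38} (1970), 125--180.

\bibitem{GS} M.~Gromov and R.~Schoen, \emph{Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one}, Publ. Math. IH\'ES \textbf{76} (1992), 165--246.

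\bibitem{HLX} C.~Hacon, Y.~Li and L.~Xie, \emph{Fujiki class $\mathcal C$ varieties and a K\"ahler criterion}, arXiv:2608.20588.

\bibitem{hasegawa} K.~Hasegawa, \emph{Minimal models of nilmanifolds}, Proc. Amer. Math. Soc. \textbf{106} (1989), 65--71.

\bibitem{hitchin} N.~J.~Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. (3) \textbf{55} (1987), 59--126.

\bibitem{katzarkov} L.~Katzarkov, \emph{On the Shafarevich maps}, Algebraic geometry (Santa Cruz, 1995), Proc. Sympos. Pure Math. \textbf{62}, Part 2, Amer. Math. Soc., 1997, 173--216.

\bibitem{kollar} J.~Koll\'ar, \emph{Shafarevich maps and plurigenera of algebraic varieties}, Invent. Math. \textbf{113} (1993), 177--215.

\bibitem{KS} N.~J.~Korevaar and R.~M.~Schoen, \emph{Global existence theorems for harmonic maps to non-locally compact spaces}, Comm. Anal. Geom. \textbf{5} (1997), 333--387.

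\bibitem{LT} P.~Li and G.~Tian, \emph{On the heat kernel of the Bergmann metric on algebraic varieties}, J. Amer. Math. Soc. \textbf{8} (1995), 857--877.

\bibitem{serre} J.-P.~Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico City, 1958, 24--53.

\bibitem{simpson} C.~T.~Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES \textbf{75} (1992), 5--95.

\bibitem{siu} Y.-T.~Siu, \emph{A vanishing theorem for semipositive line bundles over non-K\"ahler manifolds}, J. Differential Geom. \textbf{19} (1984), 431--452.

\bibitem{varouchas} J.~Varouchas, \emph{K\"ahler spaces and proper open morphisms}, Math. Ann. \textbf{283} (1989), 13--52.

\bibitem{wehrfritz} B.~A.~F.~Wehrfritz, \emph{Infinite linear groups}, Springer, 1973.

\bibitem{zuo} K.~Zuo, \emph{Kodaira dimension and Chern hyperbolicity of the Shafarevich maps for representations of $\pi_1$ of compact K\"ahler manifolds}, J. Reine Angew. Math. \textbf{472} (1996), 139--156.

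\end{thebibliography}

\end{document}
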